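\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{example}[thm]{Example}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathfrak A}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\Tc}{T_{\mathrm{corr}}}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{When do correspondences form an elementary class?}
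\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the von Neumann algebras $M$ and $N$ for which the $M$-$N$ correspondences form an elementary class. Goldbring, Hart and Sinclair asserted this for all tracial $M$ and $N$. We show that their class is elementary exactly when both algebras are atomic, and that no change of language helps: for arbitrary $M$ and $N$, an axiomatization which defines the bimodule structure and respects automorphisms exists if and only if both algebras are atomic. If the algebras are allowed to vary, we obtain an elementary class for all $\sigma$-finite algebras, including those of type III. We also characterize property (T) for arbitrary tracial von Neumann algebras by the definability of central vectors, answering a question of the same authors.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

After tracial von Neumann algebras were axiomatized in continuous logic \cite{FHS}, Goldbring, Hart and Sinclair \cite{GHS} set out to do the same for their bimodules. They attach to an $M$-$N$ correspondence $H$ a metric structure, its dissection, whose sorts are the sets of $K$-bounded vectors of $H$. Their main result \cite[Theorem 4.1.2]{GHS} asserts that, for any fixed tracial $M$ and $N$, the dissections form an elementary class, equivalent to the category $\Corr(M,N)$ of correspondences.

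The assertion of elementarity is false in this generality. It rests on the claim that a $K$-bounded vector in an ultraproduct lifts to $K$-bounded vectors. The proof of that claim \cite[Lemma 3.1.4]{GHS} applies functional calculus to Radon--Nikodym derivatives which converge only weakly, and Rademacher functions give a counterexample. The first task is therefore to find the true range of the theorem.

A second task is to decide whether only the choice of sorts is at fault. There is precedent for such a hope. Ben Yaacov and Goldbring \cite{BYG} axiomatized continuous representations of locally compact groups by replacing the unit ball with better sorts. Similarly, $\sigma$-finite von Neumann algebras become elementary once the language is adapted to modular theory \cite{Dab,AAGHS}. To treat all languages at once, we define a \emph{presentation} of $\Corr(M,N)$. Roughly, this is an elementary class in which one can uniformly interpret the correspondences, by means of sets of vectors invariant under automorphisms (Definition \ref{presentation}). Our main result settles both tasks.

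\begin{thm*}
Let $M$ and $N$ be arbitrary nonzero von Neumann algebras. Then $\Corr(M,N)$ has a presentation if and only if $M$ and $N$ are atomic. For $\sigma$-finite algebras, this remains true if only weakly dense subalgebras are required to act definably. For tracial algebras, the same condition is equivalent to the dissections forming an elementary class.
\end{thm*}

The obstruction comes from the automorphisms of an ultrapower. They force any definable invariant set of vectors to contain vectors which look alike on finitely many elements of $M$, yet are more and more singular. A limit of such vectors cannot lie in a normal representation.

The situation is different when the algebras are part of the structure. For tracial algebras, the triples $(M,H,N)$ do form an elementary class, as stated in \cite[Theorem 4.4.2]{GHS}; a direct proof of the required lifting appears in Peterson's work \cite[Section 3]{Pet}. We extend this theorem to all $\sigma$-finite algebras with faithful normal states.

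In Section 2, we estimate the distance from a vector to the bounded vectors. Section 3 contains the counterexample and the construction of singular vectors. In Section 4, we prove the main theorem, show that its hypotheses cannot be dropped, and treat varying algebras. We also show there that the stability and model companion theorems of \cite{GHS} fail in general. In Section 5, we recover the characterization of property (T) from \cite{GHS} and extend it from II$_1$ factors to all tracial algebras, which answers \cite[Question 5.1.5]{GHS}.

We use basic continuous model theory as in \cite{FHS,Gold} and basic modular theory as in \cite{Tak}. From \cite{GHS} we take definitions only.

\section{Correspondences}

\subsection{Conventions}

All von Neumann algebras are nonzero. An $M$-$N$ \textbf{correspondence} is a Hilbert space $H$ with commuting normal unital actions of $M$ on the left and $N$ on the right. The morphisms of $\Corr(M,N)$ are the isometric bimodule maps, and $\End(H)$ is the von Neumann algebra of bounded bimodule maps on $H$. For $\xi\in H$ and $a\in M$, we put $\om_\xi(a):=\ip{a\xi}{\xi}$. Unless stated otherwise, $\cU$ is a nonprincipal ultrafilter on $\mathbb N$.

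An algebra is \textbf{atomic} if it is a product of type I factors, and \textbf{diffuse} if it has no minimal projections. A nonatomic algebra has a diffuse direct summand.

\begin{fact}[{\cite[Lemma 2.1]{HU}}]\label{centralizer}
A diffuse $\sigma$-finite von Neumann algebra has a faithful normal state whose centralizer is diffuse.
\end{fact}

A diffuse tracial algebra $(Q,\tau)$ contains a unital copy of $L^\infty[0,1]$ on which $\tau$ is Lebesgue measure. Fix $k\geq 2$ and let $r_n$ be the indicator of the set of $t$ such that $nt$ has fractional part less than $1/k$. Then $\tau(r_n)=1/k$ and $r_n\to k^{-1}1$ $\sigma$-weakly. We call $(r_n)$ a \textbf{$k$-Rademacher sequence}.

\subsection{The distance to the bounded vectors}

\begin{defn}
For $\xi\in H$ and $\theta\in M_*^+$, the \textbf{left excess} of $\xi$ over $\theta$ is
\[
e_\ell(\xi,\theta):=\|(\om_\xi-\theta)_+\|=\sup\{\om_\xi(f)-\theta(f): f\in M,\ 0\leq f\leq 1\}.
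\]
The \textbf{right excess} $e_r$ is defined in the same way from the action of $N$. Given faithful normal states $\vp$ on $M$ and $\psi$ on $N$, we call $\xi$ \textbf{$K$-bounded} if $e_\ell(\xi,K\vp)=e_r(\xi,K\psi)=0$. We write $S_K(H)$ for the set of $K$-bounded vectors.
\end{defn}

For traces, this is the notion of boundedness in \cite{GHS}. The excess is norm-continuous in $\xi$. By Kaplansky's theorem, the supremum may be taken over the positive contractions of any weakly dense $*$-subalgebra.

The next lemma uses a standard cutting argument, going back to Haagerup. Its corollary is a quantitative form of the density of bounded vectors, proved in this generality by Okayasu, Ozawa and Tomatsu \cite{OOT}.

\begin{lem}\label{cut}
For $\xi\in H$ and $\theta\in M_*^+$, there is a contraction $a\in M$ such that $\om_{a\xi}\leq\theta$ and $\|a\xi-\xi\|^2\leq e_\ell(\xi,\theta)$.
\end{lem}

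\begin{proof}
Put $\theta':=\theta+(\om_\xi-\theta)_+$, so that $\theta\leq\theta'$ and $\om_\xi\leq\theta'$. Let $\Omega$ and $\Omega'$ be the vectors representing $\theta$ and $\theta'$ in the positive cone of the standard form of $M$. The map $x\Omega'\mapsto x\Omega$, extended by zero on $(M\Omega')^\perp$, is a contraction $c\in M'$. Since $J$ fixes the cone, $a:=JcJ\in M$ satisfies $a\Omega'=\Omega$. For $x\in M$, we get
\[
\|xa\xi\|^2\leq\|xa\Omega'\|^2=\theta(x^*x).
\]
Moreover, the Araki--Powers--St\o rmer inequality \cite[Lemma 2.10]{Haa} gives
\[
\|(1-a)\xi\|^2\leq\|(1-a)\Omega'\|^2=\|\Omega'-\Omega\|^2\leq\|\theta'-\theta\|=e_\ell(\xi,\theta).\qedhere
\]
\end{proof}

\begin{cor}\label{distance}
For all $\xi\in H$, we have
\[
\dist(\xi,S_K(H))\leq e_\ell(\xi,K\vp)^{1/2}+e_r(\xi,K\psi)^{1/2}.
\]
\end{cor}

\begin{proof}
Take contractions $a\in M$ and $b\in N$ from Lemma \ref{cut} and its right-hand version. Since the actions commute, $a\xi b$ is $K$-bounded. Also $\|a\xi b-\xi\|\leq\|a\xi-\xi\|+\|\xi b-\xi\|$.
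\end{proof}

\section{Ultrapowers of correspondences}

\subsection{Bounded vectors need not lift}

\begin{example}\label{counter}
Let $M$ and $N$ be tracial, and let $z\in M$ be a nonzero central projection with $zM$ diffuse. Let $H$ be any correspondence containing the coarse correspondence $L^2(M)\otimes L^2(N)$. Take a $2$-Rademacher sequence $(r_n)$ in $zM$ and put $\xi_n:=\sqrt2\,r_n\otimes 1\in S_2(H)$. Then
\[
\ip{a\xi_n}{\xi_n}=2\tau_M(ar_n)\to\tau_M(az),\qquad
\ip{\xi_nb}{\xi_n}=\tau_M(z)\tau_N(b).
\]
Hence $(\xi_n)^\bullet\in H^\cU$ is $1$-bounded. However, every $\eta\in S_1(H)$ satisfies
\[
\|\xi_n-\eta\|\geq\|r_n\xi_n\|-\|r_n\eta\|\geq(\sqrt2-1)\sqrt{\tau_M(z)/2}.
\]
So $(\xi_n)^\bullet$ has no representative in $S_1(H)$. This contradicts \cite[Lemma 3.1.4, Proposition 3.1.7 and Theorem 4.1.1]{GHS}.
\end{example}

\subsection{Making vectors singular}

To deal with arbitrary sorts, we need a version of this example which starts from any vector and uses only bimodule maps.

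\begin{prop}\label{singular}
Let $M$ and $N$ be von Neumann algebras, with $M$ not atomic. There is a nonzero correspondence $H$ with the following property. For all $\xi\in H$, $\theta\in M_*^+$ and $\epsilon>0$, there is a bounded sequence $(t_n)$ in $\End(H)$ such that:
\begin{enumerate}
\item $\ip{a(t_n\xi)b}{t_n\xi}\to\ip{a\xi b}{\xi}$ for all $a\in M$ and $b\in N$;
\item $t_n\xi\perp M\xi N$ for all $n$;
\item $\liminf_n e_\ell(t_n\xi,\theta)>\|\xi\|^2-\epsilon$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a nonzero $\sigma$-finite projection $p\in M$ with $pMp$ diffuse. By Fact \ref{centralizer}, there is a normal state $\vp$ on $M$ with support $p$ whose centralizer $Q\subseteq pMp$ is diffuse. Let $H_\vp$ be the GNS space, with cyclic vector $\Omega$. Fix a nonzero normal right $N$-module $E$ and an uncountable set $I$, and put
\[
H:=H_\vp\otimes E\otimes\ell^2(I).
\]

Let $\xi$, $\theta$ and $\epsilon$ be given. Choose $\delta>0$ with $2\delta(1+\|\theta\|^{1/2})<\epsilon$. Choose $\xi_0=\sum_{j=1}^m a_j\Omega\otimes\zeta_j$, with $a_j\in M$ and $\zeta_j\in E\otimes\ell^2(I)$, such that $\|\xi-\xi_0\|<\delta$. Then choose $k\geq2$ with
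\[
k^{-1/2}\sum_j\|\zeta_j\|\,\theta(a_jpa_j^*)^{1/2}<\delta,
\]
and a $k$-Rademacher sequence $(r_n)$ in $Q$. Since $\vp(r_nx)=\vp(xr_n)$ for all $x\in M$, the formula $q_n(x\Omega):=xr_n\Omega$ defines a projection on $H_\vp$ commuting with $M$. We have $kq_n\to1$ weakly, because
\[
k\ip{q_nx\Omega}{y\Omega}=k\vp(y^*xr_n)\to\vp(y^*xp)=\vp(y^*x).
\]
The vector $\xi$ is supported on a countable set $I_0\subseteq I$. Let $w$ be a unitary on $\ell^2(I)$ with $w\ell^2(I_0)\perp\ell^2(I_0)$, and put $t_n:=\sqrt k\,q_n\otimes1\otimes w$. Then (2) holds, and (1) holds because $t_n^*t_n\to1$ weakly.

For (3), let $\eta\in H$ satisfy $\om_\eta\leq\theta$. Since $\|\sqrt k\,r_n\Omega\|=1$, we have
\[
|\ip{t_n\xi_0}{\eta}|
\leq\sum_j\bigl|\ip{\sqrt k\,r_n\Omega\otimes(1\otimes w)\zeta_j}{r_na_j^*\eta}\bigr|
\leq\sum_j\|\zeta_j\|\,\theta(a_jr_na_j^*)^{1/2}.
\]
The last sum does not depend on $\eta$, and is less than $\delta$ for large $n$. Also $\|t_n(\xi-\xi_0)\|\to\|\xi-\xi_0\|<\delta$ and $\|\eta\|\leq\|\theta\|^{1/2}$. Thus, for large $n$, all such $\eta$ satisfy
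\[
|\ip{t_n\xi}{\eta}|\leq\delta(1+\|\theta\|^{1/2}).
\]
Lemma \ref{cut} provides one such $\eta$ with $e_\ell(t_n\xi,\theta)\geq\|t_n\xi-\eta\|^2$. Hence
\[
e_\ell(t_n\xi,\theta)\geq\|t_n\xi\|^2-2\delta(1+\|\theta\|^{1/2})
\]
for large $n$. Since $\|t_n\xi\|\to\|\xi\|$, this proves (3).
\end{proof}

\section{Elementary classes of correspondences}

\subsection{Dissections}

Here and in the next subsection, $M$ and $N$ are tracial. The \textbf{dissection} $\M(H)$ of $H$, as defined in \cite[Section 4.1]{GHS}, has sorts $S_K(H)$ for $K\in\mathbb N$. It has symbols for the inclusions between sorts, for addition, for the inner product, and for the action of each element of $M$ and of $N$. We let $\Tc$ be the theory consisting of all conditions true in every dissection.

Let $\A\models\Tc$. The union of the sorts of $\A$ is an inner product space on which $M$ and $N$ act by bounded operators. We denote its completion by $H(\A)$. The elements of $S_K(\A)$ are $K$-bounded, so both actions are normal. Thus $H(\A)$ is a correspondence and $\A$ is a substructure of $\M(H(\A))$.

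\begin{thm}\label{dissections}
The dissections of $M$-$N$ correspondences form an elementary class if and only if $M$ and $N$ are atomic.
\end{thm}

\begin{proof}
If $M$ is not atomic, then Example \ref{counter} gives a $1$-bounded element of $S_2(\M(H)^\cU)$ outside $S_1(\M(H)^\cU)$. So this ultrapower is not isomorphic to a dissection. The case of $N$ is symmetric.

Now suppose that both algebras are atomic. Then $M$ is a countable product of matrix algebras, so its positive contractions form a $\|\cdot\|_2$-compact set. For $L$-bounded $\xi$, the function $f\mapsto\om_\xi(f)-K\tau_M(f)$ is $(K+L)$-Lipschitz for $\|\cdot\|_2$. Therefore $e_\ell(\cdot,K\tau_M)$ is, on the sort $S_L$, a uniform limit of finite maxima of atomic formulas. The same holds for $e_r$. These definable predicates compute the excesses in $H(\A)$ for every $\A\models\Tc$.

The inequality of Corollary \ref{distance}, for $\xi\in S_L$, is now a closed condition on definable predicates which holds in every dissection. Hence it holds in every $\A\models\Tc$, with $S_K(\A)$ in place of $S_K(H)$. Let $\xi\in H(\A)$ be $K$-bounded, and write $\xi=\lim\xi_n$ with $\xi_n\in S_{L_n}(\A)$. Both excesses of $\xi_n$ tend to $0$ by continuity, so $\dist(\xi_n,S_K(\A))\to0$. As $S_K(\A)$ is complete, $\xi\in S_K(\A)$. Thus $\A=\M(H(\A))$.
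\end{proof}

\subsection{Stability and model companions}

The structural conclusions of \cite[Theorems 4.3.2 and 4.3.7]{GHS} do not survive the passage to the larger class of models of $\Tc$.

\begin{prop}
\
\begin{enumerate}
\item If $M$ is not atomic, then $\Tc$ has no model companion.
\item If $M$ is not of type I, then the dissection of $L^2(M)\otimes L^2(N)$ has an unstable theory.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose that $T^*$ is a model companion. Each model $\A$ of $T^*$ embeds in a dissection and is existentially closed in it. Since the distance to $S_1$ is given by an existential formula, every $1$-bounded element of $S_2(\A)$ lies in $S_1(\A)$. Now take $\A\models T^*$ containing the dissection of the coarse correspondence. By Example \ref{counter}, the model $\A^\cU$ of $T^*$ fails this property.

(2) Let $zM$ be the type II summand. Take commuting unital copies of $M_2(\mathbb C)$ in $zM$, generated by anticommuting self-adjoint unitaries $X_j,Z_j$. Put $u_i:=X_1\cdots X_i$ and
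\[
d_{ij}:=\dist(u_i\otimes1+Z_j\otimes1,S_1).
\]
If $j\leq i$, then $u_i$ and $Z_j$ anticommute. So $(u_i+Z_j)/\sqrt2$ is a unitary of $zM$, and $d_{ij}\leq(\sqrt2-1)\tau_M(z)^{1/2}$. If $j>i$, then $u_i+Z_j=2u_iq$, where $q=(z+u_iZ_j)/2$ is a projection of trace $\tau_M(z)/2$ commuting with $u_i$. Multiplying by $q$ as in Example \ref{counter}, we get $d_{ij}\geq 2^{-1/2}\tau_M(z)^{1/2}$. Since $\sqrt2-1<2^{-1/2}$, the formula $\inf_{\zeta\in S_1}\|x+y-\zeta\|$ has the order property.
\end{proof}

\subsection{Arbitrary languages}

From now on in this section, $M$ and $N$ need not be tracial. Let $M_0\subseteq M$ and $N_0\subseteq N$ be weakly dense unital $*$-subalgebras.

\begin{defn}\label{presentation}
A \textbf{presentation of $\Corr(M,N)$ over $(M_0,N_0)$} consists of an elementary class $\mathcal K$ in some many-sorted continuous language, a set $\Sigma$ of sorts, and, for each $\A\in\mathcal K$, a correspondence $H(\A)$ and maps $\iota\colon S(\A)\to H(\A)$ for $S\in\Sigma$. We require:
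\begin{enumerate}
\item[(P1)] The ranges of the maps $\iota$ generate $H(\A)$ as a correspondence, and every correspondence is isomorphic to some $H(\A)$.
\item[(P2)] For $a\in M_0$ and $b\in N_0$, the function $(x,y)\mapsto\ip{a\iota(x)b}{\iota(y)}$ on any two sorts in $\Sigma$ is given by a definable predicate, independent of $\A$.
\item[(P3)] Each set $\iota(S(\A))$ is invariant under the unitaries of $\End(H(\A))$.
\end{enumerate}
If no subalgebras are mentioned, then $M_0=M$ and $N_0=N$.
\end{defn}

The language may be of any size and may contain any further sorts and symbols. In particular, $\Sigma$ may consist of imaginary sorts. Condition (P3) is automatic if $\A\mapsto H(\A)$ is an equivalence of categories and $\iota$ is natural, since every automorphism of $H(\A)$ then comes from one of $\A$.

The following lemma is the key step. It shows that the vectors of Proposition \ref{singular} cannot be kept away from a sort.

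\begin{lem}\label{step}
Suppose that $M$ is not atomic and that a presentation over $(M_0,N_0)$ is given. Let $\A\in\mathcal K$ be such that $H(\A)$ is the correspondence $H$ of Proposition \ref{singular}. Let $S\in\Sigma$ and $X:=\iota(S(\A))$. Then for all $\xi\in X$, $\theta\in M_*^+$, $\epsilon>0$ and finite $F\subseteq M_0$, there is $\zeta\in X$ with
\[
\max_{a\in F}|\om_\zeta(a)-\om_\xi(a)|<\epsilon\qquad\text{and}\qquad e_\ell(\zeta,\theta)>\|\xi\|^2-\epsilon.
\]
\end{lem}

\begin{proof}
Take $(t_n)$ from Proposition \ref{singular}. As the sequence is bounded, we can write $t_n=\sum_{j=1}^4c_ju_{n,j}$, with unitaries $u_{n,j}\in\End(H)$ and scalars $c_j$ independent of $n$. Write $\xi=\iota(x)$. By (P3), $u_{n,j}\xi=\iota(x_{n,j})$ for some $x_{n,j}\in S(\A)$. In the correspondence $H(\A^\cU)$, put
\[
\hat\xi:=\iota((x)^\bullet),\qquad\hat\eta:=\sum_{j=1}^4c_j\,\iota((x_{n,j})^\bullet).
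\]
By (P2), \L o\'s's theorem, and Proposition \ref{singular}(1) and (2), we have
\[
\ip{a\hat\eta b}{\hat\eta}=\ip{a\hat\xi b}{\hat\xi}\qquad\text{and}\qquad\ip{a\hat\xi b}{\hat\eta}=0
\]
for $a\in M_0$ and $b\in N_0$. By normality in each variable separately, these identities hold for all $a\in M$ and $b\in N$. So $a\hat\xi b\mapsto a\hat\eta b$ extends to a partial isometry $v\in\End(H(\A^\cU))$ with $v^*v\perp vv^*$. The unitary $v+v^*+1-v^*v-vv^*$ sends $\hat\xi$ to $\hat\eta$.

Applying (P3) to $\A^\cU$, we find $y=(y_n)^\bullet\in S(\A^\cU)$ with $\iota(y)=\hat\eta$. Another use of (P2) and \L o\'s's theorem gives
\[
\lim_{\cU}\|\iota(y_n)-t_n\xi\|=\|\iota(y)-\hat\eta\|=0.
\]
By Proposition \ref{singular}(1) and (3), $\zeta:=\iota(y_n)$ is as required for $\cU$-almost all $n$.
\end{proof}

\begin{thm}\label{main}
Let $M$ and $N$ be von Neumann algebras.
\begin{enumerate}
\item If $M$ and $N$ are atomic, then $\Corr(M,N)$ has a presentation for which $\A\mapsto H(\A)$ is an equivalence of categories.
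\item Suppose that $\Corr(M,N)$ has a presentation over $(M_0,N_0)$. If $M_0=M$ or $M$ is $\sigma$-finite, then $M$ is atomic. The same holds for $N$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Write $M=\prod_\alpha\mathcal B(V_\alpha)$ and $N=\prod_\beta\mathcal B(W_\beta)$. The functor
\[
(E_{\alpha\beta})\mapsto\bigoplus_{\alpha,\beta}V_\alpha\otimes E_{\alpha\beta}\otimes\overline{W_\beta}
\]
is an equivalence from the elementary class of families of Hilbert spaces onto $\Corr(M,N)$. Let $\Sigma$ consist of the unit balls of the $E_{\alpha\beta}$. Fix unit vectors $v_\alpha\in V_\alpha$ and $w_\beta\in W_\beta$, and put $\iota(x):=v_\alpha\otimes x\otimes\overline{w_\beta}$. Conditions (P1) and (P3) are clear. The functions in (P2) are either zero or constant multiples of $\ip{x}{y}$.

(2) Suppose that $M$ is not atomic. By (P1), we can choose $\A$, $S$ and $X$ as in Lemma \ref{step} so that $X$ contains a vector $\xi_0\neq0$. Put $c:=\|\xi_0\|^2/2$ and $C:=\sup_{\xi\in X}\|\xi\|^2$; the latter is finite by (P2). Let $\rho$ be a faithful normal state on $M$ if there is one, and let $\rho:=0$ otherwise.

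Starting with $\xi_0$ and $f_0:=1$, we construct $\xi_n\in X$ and positive contractions $f_n\in M_0$. Writing $\om_n:=\om_{\xi_n}$ and $\theta_n:=n(\rho+\om_0+\dots+\om_{n-1})$, we arrange that
\begin{equation}\label{recursion}
\om_n(f_m)>c\quad(0\leq m\leq n)\qquad\text{and}\qquad\theta_n(f_n)\leq C.
\end{equation}
Suppose that this has been done up to $n-1$. In particular, $\|\xi_{n-1}\|^2>c$. Apply Lemma \ref{step} to $\xi_{n-1}$, $\theta_n$ and $F=\{f_0,\dots,f_{n-1}\}$, with $\epsilon$ small. We obtain $\xi_n\in X$ with $\om_n(f_m)>c$ for $m<n$ and $e_\ell(\xi_n,\theta_n)>c$. Choose a positive contraction $f_n\in M_0$ with $\om_n(f_n)-\theta_n(f_n)>c$. Then \eqref{recursion} holds for $n$.

Write $\xi_n=\iota(x_n)$, and let $\om$ be the functional on $M$ defined by the vector $\iota((x_n)^\bullet)\in H(\A^\cU)$. It is normal, and by (P2) it agrees with $\lim_\cU\om_n$ on $M_0$. So \eqref{recursion} gives $\om(f_m)\geq c$ for all $m$. It also gives $\rho(f_m)\to0$ and, for each fixed $n$, $\om_n(f_m)\to0$ as $m\to\infty$.

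If $M$ is $\sigma$-finite, then $\rho$ is faithful, so $f_m\to0$ $\sigma$-strongly and $\om(f_m)\to0$. If $M_0=M$, then $\om$ lies in the weak closure of $\{\om_n\}$ in $M_*$. It is therefore a norm limit of convex combinations of the $\om_n$, and again $\om(f_m)\to0$. In both cases we have a contradiction. The statement for $N$ follows by passing to opposite algebras.
\end{proof}

Theorems \ref{dissections} and \ref{main} together give the theorem of the introduction. Note that part (2) used only that $\mathcal K$ is closed under ultrapowers by a single nonprincipal ultrafilter on $\mathbb N$.

\subsection{The hypotheses are needed}

Condition (P3) cannot be dropped from Theorem \ref{main}, since the models of $\Tc$ satisfy (P1) and (P2) for all tracial algebras.

Nor can we drop the assumption that $M_0=M$ or $M$ is $\sigma$-finite. For a unital C$^*$-algebra $A$, the category $\Rep(A)$ of unital representations, with isometric intertwiners, is elementary when the unit ball is taken as the only sort (see \cite{BYG}). This is a presentation of $\Corr(A^{**},\mathbb C)$ over $(A,\mathbb C)$, and $C[0,1]^{**}$ is not atomic.

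Finally, the language must be tied to the bimodule structure in some way. The next result shows that the theorem fails for bare categories. Its proof combines the correspondences attached to group representations in \cite{CJ} with the usual Schr\"oder--Bernstein argument.

\begin{prop}
Let $\cR$ be the hyperfinite II$_1$ factor and let $A$ be the CAR algebra. Then $\Corr(\cR,\cR)$ is equivalent, as an abstract category, to the elementary class $\Rep(A)$.
\end{prop}

\begin{proof}
We work with all bounded intertwiners and construct a $*$-equivalence; it then restricts to the isometries. For a central projection $e\in A^{**}$, let $\Rep_e$ consist of the representations whose normal extensions vanish on $1-e$. These are exactly the classes of representations closed under isomorphisms, direct sums and subrepresentations. Restriction to $A\otimes A^{\mathrm{op}}\cong A$ thus identifies the $\cR$-$\cR$ correspondences with $\Rep_z$ for some $z$.

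Let $G\subseteq A$ be the group generated by the Pauli matrices in all the tensor factors. It is countable and locally finite, and its span is dense in $A$. Let $S_\infty$ be the group of finitary permutations of $\mathbb N$, and put $\Lambda:=\bigoplus_GS_\infty$ and $\Gamma:=\Lambda\rtimes G$. Every $h\neq1$ in $\Gamma$ has infinitely many $\Lambda$-conjugates, as one sees by conjugating in a single coordinate. So $\Gamma$ is i.c.c.\ and locally finite, and $L(\Gamma)\cong\cR$.

Given a representation $\pi$ of $A$ on $E$, make $\Phi(E):=E\otimes\ell^2(\Gamma)$ into a correspondence by
\[
g(\xi\otimes\delta_h)g':=\pi(\bar g)\xi\otimes\delta_{ghg'},
\]
where $\bar g$ is the image of $g$ in $G$. The $\Lambda$-central vectors of $\Phi(E)$ have coefficients constant on $\Lambda$-conjugacy classes, so they form the subspace $E\otimes\delta_1$. A bimodule map $\Phi(E)\to\Phi(E')$ preserves $\Lambda$-central vectors. By right linearity it has the form $t\otimes1$, and by left linearity $t$ intertwines $A$. Hence $\Phi\colon\Rep_1\to\Rep_z$ is a fully faithful $*$-functor which preserves direct sums.

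It follows that $\Phi$ restricts to equivalences $\Rep_e\simeq\Rep_{\vartheta(e)}$. Here $\vartheta$ preserves orthogonality and orthogonal sums, and $\vartheta(1)\leq z$. The projections $\vartheta^n(1-z)$, for $n\geq0$, are therefore pairwise orthogonal. Their sum $e$ satisfies $\vartheta(e)=e-(1-z)$. Using $\Phi$ on $\Rep_e$ and the identity on $\Rep_{1-e}$, we obtain $\Rep_1\simeq\Rep_{\vartheta(e)+1-e}=\Rep_z$.
\end{proof}

By Theorem \ref{main}, no such equivalence comes from a presentation, even over weakly dense subalgebras. We do not know how widespread this accident is.

\begin{question}
For which $M$ and $N$ is $\Corr(M,N)$ abstractly equivalent to an elementary class? Is this so for $M=L^\infty[0,1]$ and $N=\mathbb C$?
\end{question}

\subsection{Varying \texorpdfstring{$\sigma$}{sigma}-finite algebras}

A \textbf{W$^*$-probability space} is a von Neumann algebra $M$ with a faithful normal state $\vp$. Let $B_n(M)$ be the set of $x\in M$ such that left and right multiplication by $x$ and $x^*$ have norm at most $n$ on $L^2(M,\vp)$. Put $M_{\mathrm{tb}}:=\bigcup_nB_n(M)$.

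\begin{fact}[\cite{AAGHS}]\label{wstar}
$M_{\mathrm{tb}}$ is a strongly dense unital $*$-subalgebra of $M$. An analytic element $x$ lies in $B_n(M)$ if $x$ and $\sigma^\vp_{\pm i/2}(x)$ have norm at most $n$. The W$^*$-probability spaces form an elementary class in a language with sorts $B_n$, metrized by $\vp((x^*x+xx^*)/2)^{1/2}$, whose symbols include $\vp$ and the $*$-algebra operations. The ultraproduct in this class is the Ocneanu ultraproduct.
\end{fact}

Let $H$ be a correspondence between W$^*$-probability spaces $(M,\vp)$ and $(N,\psi)$. The \textbf{dissection} of $(M,H,N)$ consists of the two structures of Fact \ref{wstar} and the sorts $S_K(H)$. The latter carry their inclusions, linear operations and inner product, together with the actions
\[
B_n(M)\times S_K(H)\to S_{n^2K}(H),\qquad S_K(H)\times B_n(N)\to S_{n^2K}(H).
\]
The actions have uniform moduli of continuity, because $\|x\xi\|^2\leq K\vp(x^*x)$ and $\|\xi y\|^2\leq K\psi(yy^*)$ for $\xi\in S_K(H)$.

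The excess is a supremum over all positive contractions, and these do not lie in a single sort. The following lemma removes this difficulty.

\begin{lem}\label{smooth}
Let $0\leq\om\leq L\vp$, let $f\in M$ be a positive contraction, and let $n\geq2$. There is a positive contraction $f'\in B_n(M)$ such that $\vp(f')=\vp(f)$ and $|\om(f')-\om(f)|\leq L/\sqrt{\pi\log n}$.
\end{lem}

\begin{proof}
Let $\Omega$ and $\Delta$ be the GNS vector and the modular operator of $\vp$. Write $\om=\ip{\cdot\,\Omega}{c\Omega}$, with $c\in M'$ and $0\leq c\leq L$. Then
\[
\om(\sigma^\vp_t(f))-\om(f)=\ip{(\Delta^{it}-1)f\Omega}{c\Omega}.
\]
We have $\|\Delta^{1/2}f\Omega\|=\|f\Omega\|\leq1$ and $\|\Delta^{-1/2}c\Omega\|=\|c\Omega\|\leq L$. Split the inner product by the spectral projections of $\Delta$ for $[1,\infty)$ and $(0,1)$. Use $|\lambda^{it}-1|\leq|t|\lambda^{1/2}$ on the first part and $|\lambda^{it}-1|\leq|t|\lambda^{-1/2}$ on the second. This gives $|\om(\sigma^\vp_t(f))-\om(f)|\leq2L|t|$.

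Now put $R:=4\log n$ and
\[
f':=\sqrt{R/\pi}\int_{\mathbb R}e^{-Rt^2}\sigma_t^\vp(f)\,dt.
\]
This is an analytic positive contraction with $\|\sigma^\vp_{\pm i/2}(f')\|\leq e^{R/4}=n$ and $\vp(f')=\vp(f)$. Integrating the estimate above gives $|\om(f')-\om(f)|\leq2L/\sqrt{\pi R}$.
\end{proof}

\begin{thm}\label{free}
The dissections of triples $(M,H,N)$, where $M$ and $N$ are W$^*$-probability spaces and $H$ is an $M$-$N$ correspondence, form an elementary class.
\end{thm}

\begin{proof}
Let $\A$ be a model of the theory of these dissections. By Fact \ref{wstar}, its two algebra parts come from W$^*$-probability spaces $(M,\vp)$ and $(N,\psi)$. The completion $H(\A)$ of $\bigcup_KS_K(\A)$ carries commuting $*$-representations of $M_{\mathrm{tb}}$ and $N_{\mathrm{tb}}^{\mathrm{op}}$ by bounded operators.

For $\xi\in S_K(\A)$, the map $x\Omega\mapsto x\xi$ extends to a bounded $M_{\mathrm{tb}}$-linear map $L^2(M,\vp)\to H(\A)$. The ranges of these maps span a dense subspace. By polar decomposition and maximality, $H(\A)$ is a direct sum of subrepresentations of $L^2(M,\vp)$. So the action extends to a normal action of $M$, and likewise for $N$. By density, the extensions commute and the elements of $S_K(\A)$ are $K$-bounded.

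We next show that the excesses are definable. Choose rational polynomials $p_n$ with $0\leq p_n\leq1$ on $[-n,n]$ and $|p_n(t)-t|\leq1/n$ on $[0,1]$. For $\xi\in S_L$, consider the formula
\[
g_n(\xi):=\sup_{x\in B_n}\Bigl(\ip{p_n(\operatorname{Re}x)\xi}{\xi}-K\vp(p_n(\operatorname{Re}x))\Bigr).
\]
Each $p_n(\operatorname{Re}x)$ is a positive contraction. Together with Lemma \ref{smooth}, this gives
\[
0\leq e_\ell(\xi,K\vp)-g_n(\xi)\leq\frac{L}{\sqrt{\pi\log n}}+\frac{K+L}{n}
\]
in every model $\A$. So $e_\ell(\cdot,K\vp)$ is a definable predicate on $S_L$, and by symmetry so is $e_r(\cdot,K\psi)$. The last paragraph of the proof of Theorem \ref{dissections} now applies unchanged, and shows that $S_K(\A)=S_K(H(\A))$ for all $K$.
\end{proof}

\begin{cor}
Let $(M_i,H_i,N_i)_{i\in I}$ be a family of such triples and let $\cU$ be an ultrafilter on $I$. The closure of $\bigcup_K\prod_\cU S_K(H_i)$ in the Hilbert space ultraproduct is a correspondence over the Ocneanu ultraproducts of the $M_i$ and the $N_i$. Its $K$-bounded vectors are exactly those represented by families of $K$-bounded vectors.
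\end{cor}

\begin{proof}
By Theorem \ref{free}, the ultraproduct of the dissections is a dissection.
\end{proof}

\section{Property (T)}
\setcounter{subsection}{1}
\setcounter{thm}{0}

Goldbring \cite{Gold} showed that property (T) for groups amounts to the definability of the invariant vectors. The analogue for II$_1$ factors is \cite[Theorem 5.1.4]{GHS}, whose proof passes through the identification of ultraproducts refuted in Example \ref{counter}. We prove it here for all tracial algebras.

Fix a tracial algebra $(M,\tau)$. A vector $\xi$ in an $M$-$M$ correspondence has left and right \textbf{densities} $h,k\in L^1(M)_+$, given by $\ip{a\xi}{\xi}=\tau(ha)$ and $\ip{\xi a}{\xi}=\tau(ka)$. It is \textbf{tracial} if $h=k=1$. Put $[a,\xi]:=a\xi-\xi a$, and call $\xi$ \textbf{$(F,\delta)$-central} if $\|[a,\xi]\|\leq\delta$ for all $a\in F$. Let $P$ denote the orthogonal projection onto the central vectors.

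As in \cite{GHS}, $M$ has \textbf{property (T)} if, for each $\epsilon>0$, there are a finite set $F\subseteq M$ and $\delta>0$ such that every $(F,\delta)$-central tracial vector $\xi$ satisfies $\|\xi-P\xi\|\leq\epsilon$. The next lemma uses convexity to make up for the weak convergence of densities.

\begin{lem}\label{subtracial}
If $M$ has property (T), then the condition above also holds with $1$-bounded vectors in place of tracial vectors.
\end{lem}

\begin{proof}
Otherwise, there are $\epsilon>0$ and a net of $1$-bounded vectors $\xi_i\in H_i$ such that $\|\xi_i-P\xi_i\|\geq\epsilon$ and $\|[a,\xi_i]\|\to0$ for all $a\in M$. Take $(F,\delta)$ from property (T) for $\epsilon/2$. Passing to a subnet, we may assume that every $\xi_i$ is $(F,\delta/2)$-central and that the densities $h_i,k_i$ converge weakly in $L^2(M)$. Asymptotic centrality shows that they have the same limit $h$, with $0\leq h\leq1$. This limit is central, since
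\[
\tau(hab)=\lim\ip{a\xi_ib}{\xi_i}=\lim\ip{a\xi_i}{b^*\xi_i}=\tau(hba).
\]

Let $\gamma>0$. By Mazur's lemma, there are convex coefficients $\lambda_i$ such that $h':=\sum\lambda_ih_i$ and $k':=\sum\lambda_ik_i$ are both within $\gamma$ of $h$ in $\|\cdot\|_2$. Put
\[
\eta:=\Bigl(\bigoplus_i\sqrt{\lambda_i}\,\xi_i\Bigr)\oplus(1-h)^{1/2}\in\Bigl(\bigoplus_iH_i\Bigr)\oplus L^2(M).
\]
Then $\eta$ is $(F,\delta/2)$-central and $\|\eta-P\eta\|\geq\epsilon$. Its densities are $1+h'-h$ and $1+k'-h$. So $\|\eta\|^2\geq1-\gamma$, and Corollary \ref{distance} gives a $1$-bounded vector $\eta'$ with $\|\eta-\eta'\|\leq2\sqrt\gamma$.

Let $h'',k''$ be the densities of $\eta'$, and put
\[
s:=1-\|\eta'\|^2=\tau(1-h'')=\tau(1-k'').
\]
In the coarse correspondence, put $\eta'':=s^{-1/2}(1-h'')^{1/2}\otimes(1-k'')^{1/2}$, or $\eta'':=0$ if $s=0$. Then $\zeta:=\eta'\oplus\eta''$ is tracial, and $\|\zeta-\eta\oplus0\|^2\leq4\gamma+s$ tends to $0$ with $\gamma$. For small $\gamma$, the vector $\zeta$ is therefore $(F,\delta)$-central with $\|\zeta-P\zeta\|>\epsilon/2$. This contradicts the choice of $(F,\delta)$.
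\end{proof}

Let $\Tc$ be the theory of the dissections of $M$-$M$ correspondences. For any model $\A$ of $\Tc$, let $Z(\A)$ be the set of central vectors in $S_1(\A)$. We say that $Z$ is a \textbf{definable set} if $\dist(\cdot,Z(\A))$ is given on $S_1$ by a definable predicate independent of $\A$.

\begin{thm}
A tracial von Neumann algebra $M$ has property (T) if and only if $Z$ is a definable set relative to $\Tc$.
\end{thm}

\begin{proof}
Suppose that $M$ does not have property (T). Then there are $\epsilon>0$ and an asymptotically central net of tracial vectors $\xi_i\in H_i$ with $\dist(\xi_i,Z(\M(H_i)))\geq\epsilon$. For a cofinal ultrafilter $\cU$, the vector $(\xi_i)^\bullet$ belongs to $Z(\prod_\cU\M(H_i))$. By \L o\'s's theorem, the distance to $Z$ is not a definable predicate.

Conversely, suppose that $M$ has property (T), and let $\A\models\Tc$. The set $S_1(\A)$ is closed, convex and invariant under $\xi\mapsto u\xi u^*$ for unitaries $u\in M$, because the last two properties are consequences of $\Tc$. The element of least norm in the closed convex hull of $\{u\xi u^*\}$ is $P\xi$. So $P$ maps $S_1(\A)$ into $Z(\A)$, and $\dist(\xi,Z(\A))=\|\xi-P\xi\|\leq1$ for $\xi\in S_1(\A)$.

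Given $\epsilon>0$, take $(F,\delta)$ from Lemma \ref{subtracial} and consider the formula
\[
D_\epsilon(x):=\inf_{y\in S_1}\Bigl(\|x-y\|+\delta^{-1}\max_{a\in F}\|[a,y]\|\Bigr).
\]
Taking $y=Px$ shows that $D_\epsilon(x)\leq\dist(x,Z(\A))$. If $y$ is not $(F,\delta)$-central, the quantity in the infimum exceeds $1$. If it is, then $\dist(y,Z(\A))\leq\epsilon$. In either case that quantity is at least $\dist(x,Z(\A))-\epsilon$. Hence $D_\epsilon$ converges to the distance to $Z$ as $\epsilon\to0$, uniformly over all models of $\Tc$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAGHS} H. Ando, J. Arulseelan, I. Goldbring, B. Hart and T. Sinclair, \emph{Totally bounded elements in W$^*$-probability spaces}, arXiv:2501.14153.

\bibitem{BYG} I. Ben Yaacov and I. Goldbring, \emph{Unitary representations of locally compact groups as metric structures}, arXiv:2111.02835.

\bibitem{CJ} A. Connes and V. Jones, \emph{Property T for von Neumann algebras}, Bull. London Math. Soc. \textbf{17} (1985), 57--62.

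\bibitem{Dab} Y. Dabrowski, \emph{Continuous model theories for von Neumann algebras}, arXiv:1508.03202.

\bibitem{FHS} I. Farah, B. Hart and D. Sherman, \emph{Model theory of operator algebras II: model theory}, Israel J. Math. \textbf{201} (2014), 477--505.

\bibitem{Gold} I. Goldbring, \emph{Spectral gap and definability}, arXiv:1805.02752.

\bibitem{GHS} I. Goldbring, B. Hart and T. Sinclair, \emph{Correspondences, ultraproducts, and model theory}, arXiv:1809.00049.

\bibitem{Haa} U. Haagerup, \emph{The standard form of von Neumann algebras}, Math. Scand. \textbf{37} (1975), 271--283.

\bibitem{HU} C. Houdayer and Y. Ueda, \emph{Asymptotic structure of free product von Neumann algebras}, arXiv:1503.02460.

\bibitem{OOT} R. Okayasu, N. Ozawa and R. Tomatsu, \emph{Haagerup approximation property via bimodules}, arXiv:1501.06293.

\bibitem{Pet} J. Peterson, \emph{On ultraproduct approximations and property (T) factors}, arXiv:2605.16669.

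\bibitem{Tak} M. Takesaki, \emph{Theory of operator algebras II}, Springer, 2003.

\end{thebibliography}

\end{document}
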